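\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\sat}{\operatorname{sat}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Blue}{\operatorname{Blue}}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}

\title{The smallest saturated $k$-Sperner systems have size $2^{k/2+o(k)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sat(k)$ be the minimum size of a maximal family of subsets of a large finite set containing no chain of $k+1$ sets. Morrison, Noel and Scott proved that $\sat(k)=2^{(c+o(1))k}$ for some constant $c$, and asked for its value. The best known bounds were $1/2\le c\le 0.9614\ldots$. We prove that $c=1/2$. The construction also gives intersecting hypergraphs that are not $2$-colourable and have only $(2+o(1))^r$ edges, all of size $(1+o(1))r$. The base $2$ is best possible.
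\end{abstract}

\section{Introduction}

A family of subsets of a finite set is \emph{$k$-Sperner} if it contains no chain $A_1\subsetneq\dots\subsetneq A_{k+1}$. It is \emph{saturated} if it is maximal with this property. Let $\sat(N,k)$ be the minimum size of a saturated $k$-Sperner system on $N$ points. Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite{G} showed that $\sat(N,k)$ has a constant value $\sat(k)$ for large $N$, and that
\[
2^{k/2-1}\le \sat(N,k)\le 2^{k-1}\qquad (N\ge k).
\]
They conjectured that $\sat(k)=2^{k-1}$.

Morrison, Noel and Scott~\cite{MNS} disproved this conjecture. They showed that $\sat(k)=2^{(c+o(1))k}$ for a constant $c$ with $1/2\le c\le\frac14\log_2 15=0.9767\ldots$, and posed the problem of determining $c$. The best previous bounds are due to Martin and Veldt~\cite{MV}: for large $k$,
\[
\sqrt k\,2^{k/2}\le\sat(k)\le 28^{k/5}=2^{(0.9614\ldots)k}.
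\]
Both improvements of the upper bound come from taking products of a small example, with $k=6$ and $k=7$ respectively.

We solve the problem.

\begin{thm}\label{main}
As $k\to\infty$,
\[
\sat(k)\le 2^{k/2+O(k/(\log k)^{1/16})}.
\]
Hence $c=1/2$. Moreover, $\sat(N,k)=2^{(1/2+o(1))k}$ whenever $k\to\infty$ and $N/k\to\infty$.
\end{thm}

The exponent $1/2$ was previously attained only for \emph{oversaturated} systems~\cite{MNS}. In these, every added set must create a new $(k+1)$-chain, but the system itself may contain long chains. Theorem~\ref{main} says that forbidding those chains costs only a subexponential factor.

Our second result concerns hypergraph colouring. A hypergraph that is not $2$-colourable, and whose edges all have size at least $r$, has at least $2^{r-1}$ edges, as a random colouring shows. Erd\H os~\cite{E} showed that $O(r^22^r)$ edges suffice. Erd\H os and Lov\'asz~\cite{EL} studied such hypergraphs under the additional condition that they be \emph{intersecting}, meaning that every two edges meet. The standard small example is the iterated Fano plane, which is $r$-uniform and has $7^{(r-1)/2}$ edges, where $r$ is a power of $3$.

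\begin{thm}\label{clique}
For every large $r$ there is an intersecting hypergraph that is not $2$-colourable and has $(2+o(1))^r$ edges, each of size between $r$ and $(1+o(1))r$. No edge contains another.
\end{thm}

Such a hypergraph is its own family of minimal transversals. Fredman and Khachiyan~\cite{FK} observed that if a hypergraph has $M$ edges and minimal transversals in total, then one of these sets has size at most $\log_2M$. Theorem~\ref{clique} shows that this is asymptotically sharp.

It also answers a second question of~\cite[Section 3.2]{MNS}. On any larger ground set, of size $N$ say, the edges and their complements form a saturated antichain of $2^{(1+o(1))r}$ sets, all of size between $r$ and $N-r$. So such antichains need not be exponentially larger than $2^r$. Our hypergraphs are only asymptotically uniform, and we make no claim about exactly uniform ones.

\paragraph{Outline.}
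We start from a random oversaturated system, which has the optimal size, and put a copy of its ground set in every cell of a large square grid. A subset $x$ of the whole ground set is treated as a contest between Red, who owns $x$, and Blue, who owns its complement. Red has a quota to meet in each column and Blue has one in each row. A quota that is met has a witness made of a few sets from the random system.

A column that misses its quota is almost entirely blue, and a row that misses its quota is almost entirely red. The main task is to choose a winner when both occur. We give labels to triples of such lines, and the player with the better label wins. The labels are ordered in such a way that a winner always exists, although every small set of labels is beaten by some other label. The winner must therefore meet nearly all of their quotas, or else the opponent would have a better label. A minimal winning set then consists of witnesses for these quotas and a negligible remainder, so there are few minimal winning sets. Raising Red's quotas and lowering Blue's, one unit at a time, produces the $k$ layers of a saturated system.

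Throughout, $\log$ is to base $2$ and the constants in $O(\cdot)$ are absolute.

\section{Three lemmas}

For an up-set $\U\subseteq 2^X$, let $\Min(\U)$ be the family of its minimal members and let $\Max(\U)$ be the family of maximal subsets of $X$ that are \emph{not} in $\U$. Call a sequence of up-sets $\U_1\supseteq\dots\supseteq\U_k$ \emph{strict} if, for each $j<k$,
\begin{itemize}
\item[(S1)] every $A\in\Min(\U_{j+1})$ has a proper subset in $\U_j$;
\item[(S2)] every $B\in\Max(\U_j)$ has a proper superset in $2^X\setminus\U_{j+1}$.
\end{itemize}
The first lemma is a form of the layered antichain construction of~\cite{MNS}.

\begin{lem}\label{reduce}
If $\U_1\supseteq\dots\supseteq\U_k$ is strict and $N>|X|$, then
\[
\sat(N,k)\le\sum_{j=1}^k\bigl(|\Min(\U_j)|+|\Max(\U_j)|\bigr).
\]
\end{lem}

\begin{proof}
Let $H$ be a set of $N-|X|$ new points. Each family
\[
\Min(\U_j)\cup\{B\cup H:B\in\Max(\U_j)\}
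\]
is an antichain, so the union of these $k$ families is $k$-Sperner.

Let $S\subseteq X\cup H$ lie outside the union. Choose $0\le i\le k$ so that $S\cap X\in\U_j$ exactly when $j\le i$. If $i\ge1$, then $S$ contains some $A_i\in\Min(\U_i)$. If $i<k$, then $S\cap X$ is contained in some $B_{i+1}\in\Max(\U_{i+1})$. Repeated use of (S1) and (S2) gives
\[
A_1\subsetneq\dots\subsetneq A_i\subsetneq S\subsetneq B_{i+1}\cup H\subsetneq\dots\subsetneq B_k\cup H
\]
with $A_j\in\Min(\U_j)$ and $B_j\in\Max(\U_j)$. So the union is saturated.
\end{proof}

The second lemma is a variant of the random oversaturated system of~\cite{MNS}, on a ground set of linear size.

\begin{lem}\label{block}
Let $K\ge6$ and $t\ge1$ be integers, and let $|\Omega|=Kt$. There is a family $\F$ of subsets of $\Omega$, each of size at most $t$, with the following properties.
\begin{itemize}
\item[\rm(F1)] $\emptyset\in\F$, and every nonempty $F\in\F$ has an element $e$ with $F\setminus\{e\}\in\F$.
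\item[\rm(F2)] The function $w(z)=\max\{|F|:F\in\F,\ F\subseteq z\}$ satisfies $w(z)+w(\Omega\setminus z)\ge t$ for all $z\subseteq\Omega$.
\item[\rm(F3)] $\log|\F|\le t/2+O(t/K+\log(Kt))$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that for each $\pi\in[0,1]$ there is an integer $0\le i\le t$ with
\begin{equation}\label{split}
\pi^i\ge2^{-t/2-1}\quad\text{and}\quad(1-\pi)^{t-i}\ge2^{-t/2-1},
\end{equation}
where $0^0=1$. By symmetry assume $\pi\le1/2$. If $\pi=0$, take $i=0$. Otherwise put $a=-\log\pi$ and $b=-\log(1-\pi)$, so that $b\le1\le a$. The derivative of $\ln\pi\,\ln(1-\pi)$ has the sign of $(1-\pi)\ln(1-\pi)-\pi\ln\pi$. This last function is concave on $[0,1/2]$ and vanishes at both ends, so it is nonnegative. Hence $ab$ is largest at $\pi=1/2$. Thus $ab\le1$, and so $1/a+1/b\ge2$. For $i=\lfloor t/(2a)\rfloor$ we get $ia\le t/2$ and $t-i\le t/(2b)+1$. This proves \eqref{split}.

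Put $\rho=(1-2/K)^t2^{-t/2-1}$ and $R=\lceil(Kt+1)/\rho\rceil$. Choose $R$ independent, uniformly random sequences of $t$ distinct elements of $\Omega$. Let $\F$ consist of their initial segments, viewed as sets. Then (F1) holds, and $|\F|\le(t+1)R$ gives (F3).

Fix $z\subseteq\Omega$ and put
\[
u=\frac{\max(|z|-t,0)}{Kt},\qquad v=\frac{\max(|\Omega\setminus z|-t,0)}{Kt}.
\]
Then $u+v\ge1-2/K$. Take $i$ as in \eqref{split} for $\pi=u/(u+v)$. The first $i$ terms of a random sequence lie in $z$ with probability at least $u^i\ge\rho$. Its first $t-i$ terms lie in $\Omega\setminus z$ with probability at least $v^{t-i}\ge\rho$. So (F2) fails for $z$ with probability at most $2e^{-\rho R}$. Since $2^{Kt+1}e^{-\rho R}<1$, some choice works for every $z$.
\end{proof}

The third lemma supplies the labels. Digraphs of large girth in which every small set is dominated were first constructed by Anbalagan, Huang, Lovett, Norin, Vetta and Wu~\cite{AHL}. To have an explicit size bound we give a direct construction, which iterates the bounded labelling scheme of Alon et al.~\cite{AAD}.

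\begin{lem}\label{labels}
For each integer $\ell\ge1$ there are a set $D$ with $|D|\le2^{4(\ell^4+1)}$ and a relation $\prec$ on $D$ such that:
\begin{itemize}
\item[\rm(D1)] for every $E\subseteq D$ with $|E|\le\ell$ there is $\beta\in D$ with $\alpha\prec\beta$ for all $\alpha\in E$;
\item[\rm(D2)] there are no $\alpha_1,\dots,\alpha_4\in D$, distinct or not, with $\alpha_1\prec\alpha_2\prec\alpha_3\prec\alpha_4\prec\alpha_1$.
\end{itemize}
In particular, $\alpha\prec\beta$ and $\beta\prec\alpha$ never both hold.
\end{lem}

\begin{proof}
Let $D$ consist of the tuples $S=(S_0,S_1,S_2,S_3)$ of subsets of $\{1,\dots,\ell^4+1\}$ with $|S_0|=1$ and $|S_i|\le\ell^i$. Put $S\prec S'$ if
\[
S_0\subseteq S'_1,\qquad S_1\subseteq S'_2,\qquad S_2\subseteq S'_3,\qquad S_3\cap S'_0=\emptyset.
\]
Given at most $\ell$ tuples, let $S'_{i+1}$ be the union of their sets $S_i$ for $i=0,1,2$, and let $S'_0$ consist of a point outside all their sets $S_3$. This proves (D1). If $S\prec S'\prec S''\prec S'''$, then $S_0\subseteq S'''_3$, so $S'''\not\prec S$. This proves (D2).
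\end{proof}

\section{The construction}

Fix an integer $K\ge6$ and put
\[
L=K^2,\quad \ell=3L^2,\quad q=2^{4(\ell^4+1)},\quad s=2q^2,\quad m=8q^2,\quad n=m^3 .
\]
Note that $q$ and $m$ are powers of two, and that
\begin{equation}\label{params}
2^K\le n\le2^{O(K^{16})},\qquad s+m^2\le n/L .
\end{equation}
Let $t\ge n$ be an integer and put $T=nLt$. Take $\Omega,\F,w$ from Lemma~\ref{block} and $(D,\prec)$ from Lemma~\ref{labels}. The elements of $D$ are called \emph{labels}. A \emph{level} is an integer $j$ with
\[
7nt\le j\le T-7nt .
\]
We shall define an up-set $\U_j$ for each level $j$.

\subsection{The index set}

Let $P$ be the set of the $n$ polynomials of degree at most $2$ over $\mathbb F_m$. Let $Q=\mathbb F_m^2$, and let $V$ be the disjoint union of $P$ and $Q$. Indices in $P$ are \emph{primary} and those in $Q$ are \emph{reserve}. The reserve indices are there only to make the sequence $(\U_j)$ strict.

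For $c\in P$ let $\Gamma(c)\subseteq Q$ be the graph of $c$. These sets form the cover-free family of Kautz and Singleton~\cite{KS}. Each has $m>2s$ points, and any two share at most two points. Therefore:
\begin{itemize}
\item[(V1)] If $W\subseteq V$, $|W|\le s$ and $c\in P$, then some $b\in\Gamma(c)\setminus W$ lies in no $\Gamma(c')$ with $c'\in(W\cap P)\setminus\{c\}$.
\end{itemize}

Identify $D$ with a subset of $\mathbb F_q$. Since $|V|\le2n=1024q^6\le q^7$, we can assign distinct polynomials $\phi_v$ of degree at most $6$ over $\mathbb F_q$ to the indices $v\in V$. Say that $v$ and $v'$ \emph{agree at} the label $\alpha$ if $\phi_v(\alpha)=\phi_{v'}(\alpha)$. For $H\subseteq V$ put
\[
\Lambda(H)=\{\alpha\in D:\text{two distinct members of $H$ agree at }\alpha\}.
\]
Two distinct indices agree at no more than six labels, and there are at most $q^2=s/2$ possible pairs $(\alpha,\phi_v(\alpha))$. These facts give, respectively:
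\begin{itemize}
\item[(V2)] If $|H|<L$, then $|\Lambda(H)|<\ell$.
\item[(V3)] If more than $s$ distinct indices are each given a label, then three of them are given the same label $\alpha$ and agree at $\alpha$.
\end{itemize}

\subsection{Scores and quotas}

The ground set is $X=V\times V\times\Omega$. We call $(r,c)\in V\times V$ the \emph{cell} in row $r$ and column $c$. For $x\subseteq X$, the \emph{content} of this cell is $x_{rc}=\{e\in\Omega:(r,c,e)\in x\}$. The \emph{scores} of column $c$ and of row $r$ are
\[
\sigma_c(x)=\max_{H\subseteq V,\ |H|=L}\ \sum_{r\in H}w(x_{rc}),\qquad
\sigma'_r(x)=\max_{H\subseteq V,\ |H|=L}\ \sum_{c\in H}w(\Omega\setminus x_{rc}).
\]

Deal $u$ tokens to the members of $P$ one at a time, in a fixed cyclic order from a fixed start. Let the \emph{quota} $\tau_u(c)$ be the number that $c$ receives. Then
\[
\sum_{c\in P}\tau_u(c)=u,\qquad \lfloor u/n\rfloor\le\tau_u(c)\le\lceil u/n\rceil,
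\]
and $\tau_{u+1}$ is obtained from $\tau_u$ by adding $1$ to a single entry. For every level $j$, all entries of $\tau_j$ and $\tau_{T-j}$ lie between $7t$ and $Lt$.

A \emph{position} is a pair $(x,j)$, where $x\subseteq X$ and $j$ is a level. At this position we make the following definitions.
\begin{itemize}
\item The cell $(r,c)$ is \emph{red} if $w(x_{rc})\ge j/(nL)$, and \emph{blue} otherwise.
\item A primary column $c$ is \emph{deficient} if $\sigma_c(x)<\tau_j(c)$. A reserve column $b$ is \emph{deficient} if there is a deficient primary column $c$ with $b\in\Gamma(c)$ and $\sigma_b(x)<\tau_j(c)$.
\item A primary row $r$ is \emph{deficient} if $\sigma'_r(x)<\tau_{T-j}(r)$. A reserve row $b$ is \emph{deficient} if there is a deficient primary row $r$ with $b\in\Gamma(r)$ and $\sigma'_b(x)<\tau_{T-j}(r)$.
\end{itemize}
Scores are integers, so a column with $L$ red cells has score at least $\lceil j/n\rceil$. By (F2), a blue cell satisfies $w(\Omega\setminus x_{rc})\ge(T-j)/(nL)$. So a row with $L$ blue cells has score at least $\lceil(T-j)/n\rceil$. Thus
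\begin{equation}\label{holes}
\begin{gathered}
\text{a deficient column has fewer than $L$ red cells,}\\
\text{and a deficient row has fewer than $L$ blue cells.}
\end{gathered}
\end{equation}

\subsection{Choosing a winner}

Fix a position $(x,j)$. A column $c$ \emph{supports} the label $\beta$ if it is deficient and
\[
\alpha\prec\beta\quad\text{for all }\alpha\in\Lambda(\{r:(r,c)\text{ is red}\}).
\]
A row $r$ \emph{supports} the label $\alpha$ if it is deficient and
\[
\beta\prec\alpha\quad\text{for all }\beta\in\Lambda(\{c:(r,c)\text{ is blue}\}).
\]
Define
\begin{align*}
\Red(x,j)&=\{\alpha\in D:\text{some three distinct rows support $\alpha$ and agree at }\alpha\},\\
\Blue(x,j)&=\{\beta\in D:\text{some three distinct columns support $\beta$ and agree at }\beta\}.
\end{align*}

Suppose that $x\subseteq y$ and $i\le j$. In passing from $(x,j)$ to $(y,i)$, red cells stay red, deficient rows stay deficient, and non-deficient columns stay non-deficient. Since $\Lambda$ is increasing, it follows that
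\begin{equation}\label{mono}
\Red(x,j)\subseteq\Red(y,i),\qquad\Blue(y,i)\subseteq\Blue(x,j).
\end{equation}

\begin{lem}\label{winner}
At each position exactly one of the following holds.
\begin{itemize}
\item[\rm(R)] $\Blue=\emptyset$, or some $\alpha\in\Red$ satisfies $\beta\prec\alpha$ for all $\beta\in\Blue$.
\item[\rm(B)] Some $\beta\in\Blue$ satisfies $\alpha\prec\beta$ for all $\alpha\in\Red$.
\end{itemize}
\end{lem}

\begin{proof}
We first show that any $\alpha\in\Red$ and $\beta\in\Blue$ satisfy $\alpha\prec\beta$ or $\beta\prec\alpha$. Take three rows witnessing $\alpha\in\Red$ and three columns witnessing $\beta\in\Blue$. Five of the nine cells where they cross have the same colour. If it is red, then one of the columns has red cells in two of the rows. These rows agree at $\alpha$ and the column supports $\beta$, so $\alpha\prec\beta$. If it is blue, then one of the rows has blue cells in two of the columns, and $\beta\prec\alpha$ in the same way.

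By (D2), (R) and (B) cannot both hold. Suppose that (R) fails, so $\Blue\ne\emptyset$. Choose $\beta\in\Blue$ for which $E(\beta)=\{\alpha\in\Red:\alpha\prec\beta\}$ is largest. Suppose that some $\alpha\in\Red$ lies outside $E(\beta)$, so that $\beta\prec\alpha$. Since (R) fails, there is $\beta'\in\Blue$ with $\alpha\prec\beta'$. Every $\alpha'\in E(\beta)$ satisfies $\alpha'\prec\beta\prec\alpha\prec\beta'$. So $\beta'\not\prec\alpha'$ by (D2), and hence $\alpha'\prec\beta'$. Thus $E(\beta')\supseteq E(\beta)\cup\{\alpha\}$, a contradiction. Therefore $E(\beta)=\Red$, which is (B).
\end{proof}

For each level $j$, define
\[
\U_j=\{x\subseteq X:\text{(R) holds at }(x,j)\}.
\]
By \eqref{mono}, each $\U_j$ is an up-set, and $\U_j\supseteq\U_{j+1}$.

\section{Analysis of the construction}

The winner has to meet almost all of their quotas.

\begin{lem}\label{few}
If $x\in\U_j$, then at most $s$ columns are deficient at $(x,j)$. If $x\notin\U_j$, then at most $s$ rows are deficient at $(x,j)$.
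\end{lem}

\begin{proof}
Suppose that more than $s$ columns are deficient, and let $\alpha$ be any label. By \eqref{holes}, (V2) and (D1), each deficient column $c$ supports a label $\beta_c$ with $\alpha\prec\beta_c$. By (V3), one of these labels belongs to $\Blue$. So for every label $\alpha$ there is $\beta\in\Blue$ with $\alpha\prec\beta$, and (R) fails.

In the same way, if more than $s$ rows are deficient, then for every label $\beta$ there is $\alpha\in\Red$ with $\beta\prec\alpha$, and (B) fails.
\end{proof}

To remain the winner, it is enough to preserve six lines and to give the opponent no new support.

\begin{lem}\label{stable}
\textup{(a)} Let $x\in\U_j$. There is a set $I$ of six rows such that $y\in\U_i$ for every position $(y,i)$ with $i\le j$ that satisfies the following conditions:
\begin{itemize}
\item $y$ and $x$ have the same contents in the rows of $I$;
\item every column that is deficient at $(y,i)$ is deficient at $(x,j)$, and those of its cells that are red at $(x,j)$ are red at $(y,i)$.
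\end{itemize}
\textup{(b)} Let $x\notin\U_j$. There is a set $J$ of six columns such that $y\notin\U_i$ for every position $(y,i)$ with $i\ge j$ that satisfies the following conditions:
\begin{itemize}
\item $y$ and $x$ have the same contents in the columns of $J$;
\item every row that is deficient at $(y,i)$ is deficient at $(x,j)$, and those of its cells that are blue at $(x,j)$ are blue at $(y,i)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By the second condition, a column that supports a label at $(y,i)$ supports it at $(x,j)$. So $\Blue(y,i)\subseteq\Blue(x,j)$. If $\Blue(x,j)$ is empty, any $I$ will do.

Otherwise take $\alpha$ as in (R). Put into $I$ three rows witnessing $\alpha\in\Red(x,j)$. For each of them that is a reserve row, add a primary row that witnesses its deficiency. Pad $I$ arbitrarily to six rows. The contents of these rows certify that $\alpha\in\Red(x,j)$, so the first condition and \eqref{mono} give $\alpha\in\Red(y,j)\subseteq\Red(y,i)$. Thus (R) holds at $(y,i)$.

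(b) Take $\beta$ as in (B) and choose $J$ in the same way. Then $\Red(y,i)\subseteq\Red(x,j)$ and $\beta\in\Blue(y,j)\subseteq\Blue(y,i)$. Thus (B) holds at $(y,i)$.
\end{proof}

\begin{prop}\label{count}
For every level $j$,
\[
|\Min(\U_j)|,\ |\Max(\U_j)|\le2^{T/2+O(T/K)}.
\]
Every $A\in\Min(\U_j)$ has $|A|=j+O(T/K)$, and every $B\in\Max(\U_j)$ has $|X\setminus B|=T-j+O(T/K)$.
\end{prop}

\begin{proof}
Let $A\in\Min(\U_j)$, and take $I$ from Lemma~\ref{stable}(a). Call a column \emph{ordinary} if it is primary and not deficient at $(A,j)$, and \emph{special} otherwise. By Lemma~\ref{few} and \eqref{params}, there are at most $s+m^2\le n/L$ special columns. Let $y\subseteq A$ be the union of the following parts.
\begin{itemize}
\item[(i)] The entire contents of the rows in $I$.
\item[(ii)] In each special column $c$, the entire contents of $L$ cells attaining the score $\sigma_c(A)$. If $c$ is deficient, we also take the entire contents of its red cells.
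\item[(iii)] In each ordinary column $c$, members of $\F$ contained in the contents of $L$ distinct cells, one per cell, of total size exactly $\tau_j(c)$.
\end{itemize}
The choice in (iii) is possible because $\sigma_c(A)\ge\tau_j(c)$ and, by (F1), members of $\F$ can be shrunk one element at a time.

Ordinary columns are not deficient at $(y,j)$, and special columns have the same scores for $y$ as for $A$. So the same primary columns are deficient at $(y,j)$ and at $(A,j)$, and hence also the same reserve columns. The red cells of these columns have kept their contents. Lemma~\ref{stable}(a) gives $y\in\U_j$, and so $y=A$ by minimality.

By \eqref{holes}, parts (i) and (ii) together occupy at most $6|V|+2L\cdot n/L\le14n$ cells. Part (iii) is a union of at most $nL$ members of $\F$, each placed in some cell. Padding with empty sets if necessary, we obtain
\[
|\Min(\U_j)|\le\bigl(|V|^22^{Kt}\bigr)^{14n}\bigl(|V|^2|\F|\bigr)^{nL}.
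\]
We have $nKt=T/K$. Since $t\ge n\ge2^K$, both $\log|V|$ and $\log(Kt)$ are $O(\log t)=O(t/K)$. So (F3) gives $\log|\Min(\U_j)|\le T/2+O(T/K)$.

Part (iii) has size between $j-sLt\ge j-nt$ and $j$. The other two parts have total size at most $14nKt$. Hence $|A|=j+O(T/K)$.

For $B\in\Max(\U_j)$, apply the same argument to select a subset $y$ of $X\setminus B$. Exchange rows with columns and red with blue, and use the row scores and the quotas $\tau_{T-j}$. Lemma~\ref{stable}(b) gives $X\setminus y\notin\U_j$, so $y=X\setminus B$ by maximality. The estimates are unchanged, with $T-j$ in place of $j$.
\end{proof}

\begin{prop}\label{strict}
The sequence $(\U_j)$, indexed by the levels, is strict.
\end{prop}

\begin{proof}
Let $j$ and $j+1$ be levels, and let $A\in\Min(\U_{j+1})$. Take $I$ from Lemma~\ref{stable}(a) for the position $(A,j+1)$, and let $W$ be the set of columns that are deficient there. By Lemma~\ref{few}, $|W|\le s$. Let $c\in P$ be the index with $\tau_{j+1}(c)=\tau_j(c)+1$.

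We choose a column $d$ as follows. If $c\notin W$, put $d=c$. If $c\in W$, use (V1) to choose $d\in\Gamma(c)\setminus W$ lying in no $\Gamma(c')$ with $c'\in(W\cap P)\setminus\{c\}$. In both cases $d\notin W$, and the definition of deficiency gives
\[
\sigma_d(A)\ge\tau_{j+1}(c)\ge7t .
\]
Consider $L$ cells attaining this score. Those in the rows of $I$ contribute at most $6t$, so one of the $L$ cells, say $(r,d)$, has $r\notin I$ and $w(A_{rd})>0$. By (F1), we can delete an element from this cell so that its value of $w$ falls by at most one. The resulting set $y\subsetneq A$ satisfies
\begin{equation}\label{keep}
\sigma_d(y)\ge\tau_j(c).
\end{equation}

We claim that every column deficient at $(y,j)$ lies in $W$. All columns other than $d$ have unchanged contents, and no quota has increased. Also, if $d=c$, then $d$ is not deficient at $(y,j)$, by \eqref{keep}. This proves the claim for all primary columns, and then for all reserve columns other than $d$. Finally, suppose that $d$ is a reserve column and is deficient at $(y,j)$, with the primary column $c'$ as witness. Then $c'\in W$ and $d\in\Gamma(c')$, so $c'=c$ by the choice of $d$. This contradicts \eqref{keep}, and the claim follows.

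The columns in $W$ have unchanged contents, so their cells that are red at $(A,j+1)$ are red at $(y,j)$. The rows in $I$ are also unchanged. Lemma~\ref{stable}(a) now gives $y\in\U_j$, which proves (S1).

For (S2), let $B\in\Max(\U_j)$. Take $J$ from Lemma~\ref{stable}(b), let $W$ be the set of at most $s$ rows that are deficient at $(B,j)$, and let $r\in P$ satisfy $\tau_{T-j}(r)=\tau_{T-j-1}(r)+1$. Choose a row $d\notin W$ by the same rule as before, with $r$ in place of $c$. Then $\sigma'_d(B)\ge\tau_{T-j}(r)\ge7t$. By (F1), we can add to $B$ one element in row $d$, outside the columns of $J$, to obtain $y\supsetneq B$ with $\sigma'_d(y)\ge\tau_{T-j-1}(r)$. As before, every row that is deficient at $(y,j+1)$ lies in $W$, and the blue cells of these rows stay blue. Lemma~\ref{stable}(b) gives $y\notin\U_{j+1}$.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
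Let $K\ge6$ and $k\ge n^2L$, and carry out the construction with
\[
t=\left\lceil\frac{k}{n(L-14)}\right\rceil\ge n .
\]
There are $n(L-14)t+1>k$ levels. Also
\begin{equation}\label{Tk}
k\le T\le\frac{L}{L-14}\,k+nL=k+O(k/K).
\end{equation}
Since $L\ge36$ and $nL\le k/n$, we have $T\le2k$. Hence $|X|\le4n^2Kt=4nT/K<2nk$.

Apply Lemma~\ref{reduce} to any $k$ consecutive levels. By Propositions~\ref{count} and~\ref{strict}, and because $k\ge2^K$,
\begin{equation}\label{final}
\sat(N,k)\le2k\cdot2^{T/2+O(T/K)}\le2^{k/2+O(k/K)}
\qquad\text{whenever }k\ge n^2L\text{ and }N\ge2nk .
\end{equation}

By \eqref{params}, there is an absolute constant $C$ with $n^2L\le2^{CK^{16}}$. For large $k$ we may therefore take $K=\lfloor(C^{-1}\log k)^{1/16}\rfloor$, which gives the stated bound on $\sat(k)$. If $k\to\infty$ and $N/k\to\infty$, then \eqref{final} eventually applies for every fixed $K$, so $\sat(N,k)\le2^{(1/2+o(1))k}$. The matching lower bound is $\sat(N,k)\ge2^{k/2-1}$, from~\cite{G}.
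\end{proof}

\begin{proof}[Proof of Theorem~\ref{clique}]
A \emph{minterm} of a monotone Boolean function $f$ on the subsets of a set $Y$ is a minimal set on which $f=1$. The \emph{dual} of $f$ is $f^*(x)=1-f(Y\setminus x)$. Dualising exchanges $\vee$ with $\wedge$ and preserves the majority function on an odd number of arguments.

Fix $0<\varepsilon<1$, then a sufficiently large $K$, and let $d$ be a sufficiently large integer. Use the construction in the preceding proof with $k=\lceil2(1+\varepsilon)d\rceil$, and let $f$ be the indicator function of $\U_{\lfloor T/2\rfloor}$. The minterms of $f^*$ are the complements of the members of $\Max(\U_{\lfloor T/2\rfloor})$. By Proposition~\ref{count} and \eqref{Tk}, each of $f$ and $f^*$ has at most $2^{(1+2\varepsilon)d}$ minterms, all of size between $d$ and $(1+2\varepsilon)d$.

Given a large $r$, take $M=\lfloor r^{1/4}\rfloor$ and $d=\lceil r/(M(M-1))\rceil$. Let $f_{abc}$, for $1\le a,b,c\le M$, be copies of $f$ on disjoint blocks of variables, and let $z$ be one further variable. Put
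\[
g_a=\bigvee_{b}\bigwedge_{c}f_{abc},\qquad\text{so that}\qquad g_a^*=\bigwedge_b\bigvee_cf^*_{abc},
\]
and define
\[
G=\operatorname{Majority}(g_1,g_1^*,\dots,g_M,g_M^*,z).
\]
Then $G^*=G$. That is, $G$ takes the value $1$ on exactly one of any two complementary sets. So the minterms of $G$ form an intersecting antichain, and every $2$-colouring makes one of them monochromatic. These are the edges of our hypergraph.

Suppose that $G(x)=1$. Then at least $M$ of the $2M$ functions $g_a,g_a^*$ equal $1$ at $x$. For fixed $a$, consider the blocks $(a,b,c)$ that contain at least $d$ elements of $x$. There are at least $M$ of them if one of $g_a,g_a^*$ equals $1$, and at least $2M-1$ if both do. Hence $|x|\ge M(M-1)d\ge r$.

On the other hand, each minterm of $g_a$ or $g_a^*$ is a union of $M$ minterms of copies of $f$ or $f^*$. So each minterm of $G$ is a union of at most $M(M+1)$ such minterms, possibly together with $z$. Since $M(M+1)d=(1+o(1))r$, every edge has size at most $(1+2\varepsilon+o(1))r$. The number of edges is at most
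\[
2\bigl(1+2M^32^{(1+2\varepsilon)d}\bigr)^{M(M+1)}=2^{(1+2\varepsilon+o(1))r}.
\]
It is at least $2^{r-1}$, because the hypergraph is not $2$-colourable. Letting $\varepsilon$ tend to $0$ sufficiently slowly completes the proof.
\end{proof}

\end{document}
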